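# Sharp exponents and the optimal mixing condition for Poisson approximation of stretched point processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Schuhmacher (2005) bounded the $d_2$-distance between a stretched and compressed $\rho$-mixing point process and a Poisson process. We prove a stronger bound, which does not deteriorate as the observation window grows. It gives convergence for every diverging stretch factor as soon as $\sum_k\rho(2^k)<\infty$, and we show that this condition is necessary. For polynomial mixing and orderliness we determine the optimal rate in all dimensions and for all stretch factors, up to one logarithm in one of its two terms. The lower bounds also answer a question raised by Schuhmacher.

## 1. Introduction

### Setting

Let $d,q\ge1$ and $D=d+q$, and write $x=(x',x'')\in\mathbb R^d\times\mathbb R^q$. For $T\ge1$ and $1\le w\le c_0T$ put
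$$\theta_T(x)=(w^{1/d}x',T^{-1/q}x''),\qquad J=[-1,1)^D,\qquad J_T=\theta_T^{-1}J.$$
Let $\mu=\mu_1\otimes\mu_2$, where $\mu_1$ is Lebesgue measure. The measure $\mu_2$ is either Lebesgue measure or counting measure on $(\mathbb Z+\frac12)^q$; in the latter case $T^{1/q}\in\mathbb N$. Let $\xi$ be a point process with mean measure $\nu$, satisfying the following conditions.

* **(C1)** $\nu\le\kappa\mu$ on $J_T$, and $\lambda:=\nu(J_T)\ge\iota\mu(J_T)$ with $\iota>0$.
* **(C2)** For every box $B=B'\times[\mathbf c,\mathbf d)$ we have $\mathbb E[\xi(B)^2;\xi(B)\ge2]\le v\alpha(v)$, where $v=\mu_1(B')\mu_2([\mathbf c,\mathbf d+\mathbf 1))$. Here $\alpha$ is continuous and nondecreasing, with $\alpha(0)=0$.
* **(C3)** The maximal correlation $\rho$ between the restrictions of $\xi$ to $[-1,1)^d\times[\mathbf c,\mathbf d)$ and to $[-1,1)^d\times[\mathbf c-u\mathbf 1,\mathbf d+u\mathbf 1)^c$ is at most $\beta(u)$. Here $\beta:[0,\infty)\to[0,1]$ is nonincreasing.

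These are Conditions 1, 2 and $3\rho$ of [S], without the pointwise lower bound on the density and without the requirement $\beta(u)=o(u^{-q/2})$.

Let $d_0(x,y)=|x-y|\wedge1$ on $J$. For finite configurations, $d_1(\zeta,\tilde\zeta)$ equals $1$ if $|\zeta|\ne|\tilde\zeta|$, and otherwise equals the least average $d_0$-cost of a perfect matching. Let $\eta$ be a Poisson process with mean measure $\nu$. We study the $d_2$-distance
$$\mathfrak d=\sup_f\big\{\mathbb Ef(\xi\theta_T^{-1}|_J)-\mathbb Ef(\eta\theta_T^{-1}|_J)\big\},$$
where $f$ runs over the $[0,1]$-valued functions that are 1-Lipschitz for $d_1$.

### Previous results

Quantifying a limit theorem of Ellis [E], Schuhmacher [S, Theorem 2.A] proved that for all $m\in\mathbb Z_+$ and $h\ge1$,
$$\mathfrak d\lesssim h^{-1/d}+T^{-1/q}+\Big(1+\log^+\frac Tw\Big)\Big[\frac{m^q+1}w+\alpha\Big(\frac{2^D(2m+1)^q}w\Big)\Big]+\frac Tw\alpha\Big(\frac{2^q}{wh}\Big)+\sqrt{Th}\,\beta(m).\tag{1}$$
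He deduced that $\mathfrak d\to0$ when $w\asymp T$, and when $w\gtrsim T^\delta$ provided $\beta$ decays at a polynomial rate that grows without bound as $\delta\to0$. He left open whether the factor $\sqrt h$ is superfluous.

To my knowledge, (1) is still the best bound under these hypotheses. The general bounds of [BWX, CX] remove the logarithm in many situations, though it cannot always be removed [R]. They measure long-range dependence by Palm couplings or conditional intensities rather than by $\rho$. The bounds of [CO] assume absolute regularity and contain a factor exponential in $\lambda$.

### New results

Implied constants depend only on $d,q,c_0,\kappa,\iota,\alpha,\beta$. For real $m\ge1$ let $u_k=2^km$. With sums over $k\ge 0$ restricted to $u_k^q\le T$, define
$$\varepsilon=\frac{m^q}w+\alpha\Big(\frac{2^D(2m+1)^q}w\Big)+\sum_k\beta(u_k),\qquad M_{jk}=2^{jd}\Big(1+\frac{2^{jq}u_k^q}T\Big),$$
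$$\Gamma=\sum_{j\ge0}2^{-j}\min\Big\{1,\ \inf_{l\ge0}\Big[\frac{u_l^q}w+\sum_{k\ge l}\beta(u_k)M_{jk}^{1/2}\Big]\Big\}.$$

**Theorem 1.** Assume (C1)–(C3) and $\sum_k\beta(2^k)<\infty$. Then for every $m\ge1$,
$$d_{TV}\big(\mathcal L(\xi(J_T)),\mathrm{Po}(\lambda)\big)\lesssim\varepsilon,\qquad \mathfrak d\lesssim\varepsilon+\Gamma.$$

Take $l=0$ and use $M_{jk}\le2^{jD+1}$. With $\bar\beta(m)=\sum_{k=0}^\infty\beta(2^km)$, this gives a bound in which $T$ does not appear:
$$\mathfrak d\lesssim\frac{m^q}w+\alpha\Big(\frac{2^D(2m+1)^q}w\Big)+\begin{cases}\bar\beta(m)^{2/D},&D\ge3,\\ \bar\beta(m)\log\big(2+1/\bar\beta(m)\big),&D=2.\end{cases}\tag{2}$$

Theorem 1 also implies (1), for every $m\ge1$, with the logarithm and the term $\frac Tw\alpha(\cdot)$ deleted. Indeed, $M_{jk}\le2hu_k^q$ when $2^j\le h^{1/d}\wedge T^{1/q}$, and $\sum_ku_k^{q/2}\lesssim\sqrt T$. The remaining $j$ contribute $O(h^{-1/d}+T^{-1/q})$.

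**Theorem 2.** Let $0<a\le1$, $b>\frac12$, $\alpha(v)=A(v^a+v)$, $\beta(u)=1\wedge Au^{-bq}$ and $1\le w\le T$. Put
$$r_*=\big(w^{1-2b}/T\big)^{1/D}.$$

(i) Conditions (C1)–(C3) imply
$$\mathfrak d\lesssim w^{-ab/(a+b)}+r_*.$$

(ii) Let $\mu$ be Lebesgue measure and $A\ge A_0(d,q,a,b)$. For every $(T,w)$ there is a process with intensity between $1$ and $2$ that satisfies (C2), (C3) and
$$\mathfrak d\gtrsim w^{-ab/(a+b)}+\frac{r_*}{\log(2w)}.$$
Given any function $w(T)\to\infty$ with $w(T)\le T$, a single such process satisfies this lower bound along a sequence $T_i\to\infty$.

The range $b>\frac12$ covers all polynomial mixing rates allowed in [S], and $a=1$ is the orderliness of a Poisson process. I do not know whether the logarithm in (ii) can be removed.

**Theorem 3.** Fix $\beta$. The following are equivalent.

(a) $\sum_k\beta(2^k)<\infty$.

(b) $\mathfrak d\to0$ for every $w=w(T)\to\infty$ with $w=O(T)$, and every $\xi$ satisfying (C1)–(C3) for some $\kappa,\iota,\alpha$.

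**Example.** The example in [S] has $a=1$, $b=2$ and $w=T$. There (1) gives $T^{-3/(d+6)}+T^{-1/q}$. Theorem 2 gives $T^{-\min(2/3,\,4/D)}$, and this exponent is optimal. For $d=2$, $q=1$ the rate improves from $T^{-3/8}$ to $T^{-2/3}$.

**The factor $\sqrt h$ cannot be deleted from (1).** If it could, the same example with $q=1$, $h=T^d$ and $m\asymp\sqrt T$ would give $\mathfrak d=O(T^{-1/2})$. For $d\ge8$ this contradicts Theorem 2(ii).

**Methods.** We use the framework of Stein's method [BB, BHJ]. Telescoping over growing neighbourhoods is in the spirit of Tikhomirov [T]. The dyadic decomposition of Lipschitz functions goes back to Dudley [Du], and configuration-dependent weights were used to remove logarithms in [BWX]. The main new ingredients are the random multiscale interpolation of Section 4 and the expander construction of Section 5.

## 2. A multiscale decoupling inequality

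In Sections 2–4 we assume the hypotheses of Theorem 1. We restrict $\xi,\eta,\nu$ to $J_T$ and identify $J_T$ with $J$. Volumes $|B|$ and $x''$-side lengths refer to the original coordinates, while $d_0$ refers to $J$. Note that $\lambda\asymp T/w\gtrsim1$. We may assume $m^q\le T$, since otherwise $\varepsilon\gtrsim1$.

Let $L=\lfloor\log_2(2T^{1/q}/m)\rfloor\ge1$. For $0\le k\le L$, cut $J$ in the $x''$-directions only into $2^{(L-k)q}$ congruent *columns of level $k$*. They form a partition $\mathcal Q_k$, and their $x''$-side lies in $[u_k,2u_k)$. For a column $Q$, let $\hat Q$ be its parent, and let $Q^+$ be the union of $Q$ and the columns of its level that touch it. Put $n_k=u_k^q/w$ and $\beta_k=\beta(u_k)$. For $Q\in\mathcal Q_k$,
$$\nu(Q^+)\lesssim n_k,\qquad \#\mathcal Q_k\asymp\lambda/n_k,\qquad \rho(\xi|_Q,\xi|_{J\setminus Q^+})\le\beta_k.$$
Let $\mathcal C_j$ be the partition of $J$ into $2^{jD}$ congruent cubes, called *cells*. Write $x_j$ for the centre of the cell of $\mathcal C_j$ containing $x$.

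The first lemma is the classical dyadic variance argument [I, B1].

**Lemma 4.** Partition $\mathbb R^q$ into a grid of congruent boxes $G_i$, $i\in\mathbb Z^q$, with sides at least 1. Let $Y_i$ be determined by the points of $\xi$ whose $x''$-coordinate lies in $G_i$ or in a box touching it. Then for every rectangle $I\subset\mathbb Z^q$,
$$\operatorname{Var}\sum_{i\in I}Y_i\lesssim\#I\cdot\max_{i\in I}\operatorname{Var}Y_i.$$

*Proof.* Sum in one coordinate at a time. In a given coordinate, let $s_k$ be the largest standard deviation of a sum of at most $2^k$ consecutive terms, and let $g_k=\lceil2^{k/4}\rceil$. Removing at most $g_k+2$ terms from a sum of length at most $2^{k+1}$ leaves two sums of length at most $2^k$ with correlation at most $\beta(g_k)$. Hence
$$s_{k+1}\le\sqrt{2(1+\beta(g_k))}\,s_k+(g_k+2)s_0.$$
Both $\sum\beta(g_k)$ and $\sum g_k2^{-k/2}$ converge, so $s_k\lesssim2^{k/2}s_0$. ∎

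If a box $B\subset J_T$ has $x''$-sides in $[1,2)$, then (C1) and (C2) give $\mathbb E\xi(B)^2\lesssim|B|$. By Lemma 4,
$$\operatorname{Var}\xi(B)\lesssim|B|\quad\text{for all boxes $B\subset J_T$ with $x''$-sides at least }1.\tag{3}$$
Moreover, for all $j$ and $k$,
$$\sum_{Q\in\mathcal Q_k}\sum_{c\in\mathcal C_j}\operatorname{Var}\xi(Q\cap c)\lesssim\lambda.\tag{4}$$
If the nonempty boxes $Q\cap c$ have $x''$-side at least 1, this follows from (3). Otherwise group them into dyadic boxes $B$ with $x''$-side in $[1,2)$, and bound the sum within $B$ by $\mathbb E\xi(B)^2$.

**Lemma 5.** Let $X_k=\sum_{Q\in\mathcal Q_k}\xi(Q)(\xi(Q^+)-1)$. Then $\mathbb EX_k\lesssim\lambda(\varepsilon+n_k)$.

*Proof.* Each pair of points counted by $X_0$ lies in a block of $2\times\dots\times2$ columns of level 0. There are $O(\lambda/n_0)$ such blocks, and each has $v\le2^D(2m+1)^q/w\lesssim n_0$. So (C2) gives $\mathbb EX_0\lesssim\lambda\varepsilon$. By (C3) and (3),
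$$\mathbb E(X_{k+1}-X_k)=\sum_{Q\in\mathcal Q_k}\mathbb E\big[\xi(Q)\,\xi(\hat Q^+\setminus Q^+)\big]\lesssim\frac\lambda{n_k}(n_k^2+\beta_kn_k).$$
Now sum over the levels. ∎

For a bounded measurable function $g(\zeta,x)$ define
$$\mathcal Ag(\zeta)=\int g(\zeta-\delta_x,x)\,\zeta(dx)-\int g(\zeta,x)\,\nu(dx).$$

**Lemma 6.** Fix $j\ge0$ and $0\le l\le L$. For each column $Q$ of level at least $l$, let $g_Q(\zeta,x)$, $x\in Q$, be bounded and depend only on $\zeta|_{J\setminus Q^+}$ and on the cell $c\in\mathcal C_j$ containing $x$. Put
$$\mathrm{Loc}=\sum_{Q\in\mathcal Q_l}\mathbb E\Big[\int_Q|g-g_Q|(\xi-\delta_x,x)\,\xi(dx)+\int_Q|g-g_Q|(\xi,x)\,\nu(dx)\Big],$$
$$\mathcal V_k=\sum_{Q\in\mathcal Q_k}\ \sum_{c\in\mathcal C_j:\,c\cap Q\ne\emptyset}\mathbb E\,|g_Q(\xi,c)-g_{\hat Q}(\xi,c)|^2.$$
Then
$$|\mathbb E\mathcal Ag(\xi)|\lesssim\mathrm{Loc}+\sum_{k=l}^{L-1}\beta_k\sqrt{\lambda\mathcal V_k}.$$
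If in addition $|g-g_Q|(\zeta,x)\le\Delta\,(\zeta(Q^+)+\nu(Q^+))$ for $Q\in\mathcal Q_l$, then $\mathrm{Loc}\lesssim\Delta\lambda(\varepsilon+n_l)$.

*Proof.* Up to an error of at most $\mathrm{Loc}$, the quantity $\mathbb E\mathcal Ag(\xi)$ equals
$$\sum_{Q\in\mathcal Q_l}\mathbb E\int_Qg_Q(\xi,x)\,(\xi-\nu)(dx)=\sum_{k=l}^{L-1}\sum_{Q\in\mathcal Q_k}\mathbb E\int_Q(g_Q-g_{\hat Q})(\xi,x)\,(\xi-\nu)(dx).$$
The sum telescopes, and the top term vanishes because $g_J$ does not depend on $\xi$.

The difference $g_Q-g_{\hat Q}$ is determined by $\xi|_{J\setminus Q^+}$. So the contribution of $Q\cap c$ is at most $\beta_k\operatorname{sd}(\xi(Q\cap c))\,\|(g_Q-g_{\hat Q})(\xi,c)\|_2$ in absolute value. Apply Cauchy–Schwarz and (4).

Under the additional hypothesis, $\mathrm{Loc}\le\Delta\big(\mathbb EX_l+3\sum_Q\nu(Q)\nu(Q^+)\big)$, and Lemma 5 applies. ∎

## 3. Proof of Theorem 1

### The number of points

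Let $N=\xi(J)$ and $E\subset\mathbb Z_+$. The Stein–Chen equation
$$\lambda G(n+1)-nG(n)=\mathbf 1_E(n)-\mathrm{Po}(\lambda)(E)$$
has a bounded solution with $|G(n+1)-G(n)|\le1/\lambda$ for $n\ge1$ [BHJ, Lemma 1.1.1]. Extend $G$ to $[1,\infty)$ by linear interpolation. Apply Lemma 6 with $j=l=0$, $\Delta=1/\lambda$ and
$$g(\zeta,x)=G(1+|\zeta|),\qquad g_Q(\zeta,x)=G\big(1+\zeta(J\setminus Q^+)+\nu(Q^+)\big).$$
Here $|g_Q-g_{\hat Q}|\le\lambda^{-1}|(\xi-\nu)(\hat Q^+\setminus Q^+)|$, so (3) gives $\mathcal V_k\lesssim1/\lambda$. Therefore
$$d_{TV}(\mathcal L(N),\mathrm{Po}(\lambda))\lesssim\varepsilon.\tag{5}$$

### The positions

Fix a test function $f$. Let $\omega_n$ consist of $n$ independent points with law $\nu/\lambda$, and put
$$f_0(n)=\mathbb Ef(\omega_n),\qquad f_1(\zeta)=f(\zeta)-f_0(|\zeta|).$$
Then $\mathbb Ef_1(\eta)=0$, and by (5),
$$\mathbb Ef(\xi)-\mathbb Ef(\eta)=\mathbb Ef_1(\xi)+O(\varepsilon).\tag{6}$$

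Let $\zeta^t$ arise from $\zeta$ by resampling each point from $\nu/\lambda$, independently with probability $t$. With an independent $U\sim\nu/\lambda$, set
$$g(\zeta,x)=\int_0^1\mathbb E\big[f(\zeta^t+\delta_x)-f(\zeta^t+\delta_U)\big]\,dt.$$
Differentiating $\mathbb Ef(\zeta^t)$ in $t$ gives $f_1(\zeta)=\int g(\zeta-\delta_x,x)\,\zeta(dx)$. Since $\int g(\zeta,x)\,\nu(dx)=0$, we have $f_1=\mathcal Ag$.

Both the supremum norm and the Lipschitz constant of $g(\zeta,\cdot)$ are at most $1/(1+|\zeta|)$. Write $g=\sum_{j\ge0}g^j$, where $g^0(\zeta,x)=g(\zeta,0)$ and $g^j(\zeta,x)=g(\zeta,x_j)-g(\zeta,x_{j-1})$ for $j\ge1$. Then
$$|g^j(\zeta,x)|\lesssim2^{-j}/(1+|\zeta|).\tag{7}$$

Let $L'=L-L_0$. The constant $L_0\ge1$ is chosen so that any $5^q$ columns of level $L'$ have total $\nu$-mass at most $\lambda/2$. If $L'<0$, then $\varepsilon\ge n_0\gtrsim1$ and there is nothing to prove.

For each of the $O(1)$ columns $R\in\mathcal Q_{L'}$, let $Z_R$ be the number of points outside the block of $5\times\dots\times5$ columns centred at $R$. By (3) and Chebyshev's inequality, $\mathbb P(Z_R<\lambda/4)\lesssim1/\lambda$. Hence
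$$\mathbb E(1+Z_R)^{-2}\le\mathbb E(1+Z_R)^{-1}\lesssim1/\lambda.\tag{8}$$
In particular, (7) gives $|\mathbb E\mathcal Ag^j(\xi)|\lesssim2^{-j}$. It remains to show that for every $l\ge0$,
$$|\mathbb E\mathcal Ag^j(\xi)|\lesssim2^{-j}\Big(\varepsilon+n_l+\sum_{k=l}^{L-1}\beta_kM_{jk}^{1/2}\Big).\tag{9}$$
We may assume $l\le L'$ and $n_l\le1$, since otherwise $n_l\gtrsim1$.

Apply Lemma 6 to $g^j$. Take $g_Q(\zeta,x)=g^j(\zeta|_{J\setminus Q^+},x)$ at levels up to $L'$, and $g_Q=0$ at higher levels. Put $N_Q=\xi(J\setminus Q^+)$, so that $N_Q\ge Z_R$ when $Q\subset R$. At every level,
$$\sum_{Q\in\mathcal Q_k}\frac{\mathbf 1\{\xi(Q^+)\ge1\}}{1+N_Q}\le9^q.\tag{10}$$
Indeed, if $n$ columns are occupied, then at most $3^qn$ terms are nonzero, and $N_Q\ge(n-3^q)_+$.

By (7) and (10), the $\nu$-integrals in $\mathrm{Loc}$ contribute $O(2^{-j}n_l)$. The $\xi$-integrals contribute at most a constant times
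$$2^{-j}\sum_{R\in\mathcal Q_{L'}}\mathbb E\frac{Y_R}{1+Z_R},\qquad Y_R=\sum_{Q\in\mathcal Q_l,\,Q\subset R}\xi(Q)\mathbf 1\{\xi(Q^+)\ge2\}.$$
Lemma 5 gives $\mathbb EY_R\lesssim\lambda(\varepsilon+n_l)$. Lemma 4 gives $\operatorname{Var}Y_R\lesssim\lambda$, because $\mathbb E\xi(Q)^2\lesssim n_l$. Since $Y_R$ is determined by $\xi|_{R^+}$, (C3) and (8) yield
$$\mathbb E\frac{Y_R}{1+Z_R}\lesssim\frac{\mathbb EY_R}\lambda+\beta(m)\sqrt\lambda\cdot\frac1{\sqrt\lambda}\lesssim\varepsilon+n_l.$$

A column of level $k$ meets at most $M_{jk}$ cells. For $k<L'$, (7) gives
$$|g_Q-g_{\hat Q}|\lesssim2^{-j}\,\mathbf 1\{\xi(\hat Q^+)\ge1\}/(1+N_{\hat Q}).$$
By (10) and (8),
$$\mathcal V_k\lesssim4^{-j}M_{jk}\sum_R\mathbb E(1+Z_R)^{-1}\lesssim4^{-j}M_{jk}/\lambda.$$
For $k=L'$ the same bound follows directly from (7) and (8), and $\mathcal V_k=0$ for $k>L'$. This proves (9). Summing over $j$ and using (6) proves Theorem 1. ∎

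Letting $T\to\infty$ and then $m\to\infty$ in (2) proves (a)⇒(b) in Theorem 3.

## 4. Proof of Theorem 2(i)

Take $m^q=w^{a/(a+b)}$. Then $\varepsilon\asymp w^{-ab/(a+b)}$, $n_0\le1$ and $\beta_k\lesssim w^{-b}n_k^{-b}$. We may assume that $w$ is large. Throughout this section, $r=2^{-j}$.

### The range covered by Theorem 1

Put $r_1=w^{-2b/d}$. Since $b>\frac12$,
$$n_l+\sum_{k\ge l}\beta_kM_{jk}^{1/2}\lesssim n_l+n_l^{-b}(r_1/r)^{d/2}+n_l^{1/2-b}(r_*/r)^{D/2}.$$
Let $p_1=d/(2b+2)$ and $p_2=D/(2b+1)$. Choosing the least $l$ with $n_l\ge(r_1/r)^{p_1}+(r_*/r)^{p_2}$ gives
$$\Gamma\lesssim\varepsilon+\Sigma(r_1,p_1)+\Sigma(r_*,p_2),\qquad\Sigma(s,p):=\sum_{j\ge0}2^{-j}\min\{1,(2^js)^p\}.$$
For $s\le1$, the sum $\Sigma(s,p)$ is $O(s^p)$ if $p<1$, $O(s\log(2/s))$ if $p=1$, and $O(s)$ if $p>1$.

We have $r_*^{p_2}\le w^{-2b/(2b+1)}$ and $\frac{2b}{2b+1}>\frac b{b+1}\ge\frac{ab}{a+b}$. So $\Sigma(r_*,p_2)\lesssim\varepsilon+r_*$ in all cases. For the other sum there are two easy cases.

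* If $d<2b+2$, then $\Sigma(r_1,p_1)\lesssim w^{-b/(b+1)}\lesssim\varepsilon$.
* If $d\ge2b+2$ and $T/w\le w^{bq/d}$, then $\Sigma(r_1,p_1)\lesssim r_1\log w\lesssim w^{-b(2d+q)/(dD)}\le r_*$.

We may therefore assume from now on that
$$D>2b+2,\qquad\lambda\gtrsim w^{bq/d}.\tag{11}$$
In particular $\lambda$ is large. By (6), it suffices to bound $\mathbb Ef_1(\xi)$ from above.

### Step 1: a regular majorant of $f_1$

Choose $\sigma=2^{-j_0}\asymp\lambda^{-1/(4D+4)}$. Let
$$S(\zeta)=\lambda^{-1}\sup_\phi\Big|\int\phi\,d(\zeta-\nu)\Big|,$$
where $\phi$ runs over the functions with $|\phi|\le1$ that are 1-Lipschitz for $d_0$. Replacing $\phi(x)$ by $\phi(x_{j_0})$ shows that
$$\lambda S(\zeta)\lesssim\sigma(|\zeta|+\lambda)+\sum_{c\in\mathcal C_{j_0}}|\zeta(c)-\nu(c)|.\tag{12}$$
Apply the Poisson tail bound to each cell, with deviation $\lambda\sigma^{D+1}\asymp\lambda^{3/4}$. For some constants $C_2,c'>0$ this gives
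$$\mathbb P(S(\eta)>C_2\sigma)\lesssim e^{-c'\sqrt\lambda}\lesssim\varepsilon,$$
where the last step uses (11).

Next, $|f_1|\le C_1(S+\sigma)$ for some constant $C_1\ge4$. This is trivial where $S>\frac12$. Otherwise $n=|\zeta|$ satisfies $|n-\lambda|\le\lambda S(\zeta)\le\lambda/2$. Kantorovich duality and (12) then give
$$|f_1(\zeta)|\le\mathbb E\,d_1(\zeta,\omega_n)\le2S(\zeta)+2\mathbb ES(\omega_n)\lesssim S(\zeta)+\sigma+(\lambda\sigma^D)^{-1/2}\lesssim S(\zeta)+\sigma.$$

Define $F=F_{\rm small}+F_{\rm Lip}$ as follows. The function $F_{\rm small}$ is zero if $|\zeta|<\lambda/2$, and otherwise equals $f_1$ clipped at $\pm C_1(C_2+1)\sigma$. The second summand is
$$F_{\rm Lip}=\min\{1,C_1(S-C_2\sigma)_+\}.$$
Then $f_1\le F$. For $|\zeta|\ge\lambda/2$ this follows from $f_1\le\min\{1,C_1(S+\sigma)\}$. For $|\zeta|<\lambda/2$ we have $S>\frac12$, so $F=1$. Also $F=f_1$ wherever $S\le C_2\sigma$. Hence
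$$\mathbb Ef_1(\xi)\le\mathbb EF(\xi)-\mathbb EF(\eta)+O(\varepsilon).\tag{13}$$
Moving a point from $x$ to $y$ changes each summand of $F$ by $O(d_0(x,y)/\lambda)$. Adding a point changes $F_{\rm Lip}$ by $O(1/\lambda)$.

Let $\nabla_xF(\zeta)=F(\zeta+\delta_x)-F(\zeta)$. Decompose $\nabla_xF=\sum_{j\ge0}F_{j,x}$, where
$$F_{0,x}=\nabla_0F,\qquad F_{j,x}=\nabla_{x_j}F-\nabla_{x_{j-1}}F=O(r/\lambda)\quad(j\ge1).$$
Let $\eta_t$ be a Poisson process with mean measure $t\nu$. We claim that, uniformly in $\zeta,x,y$,
$$|\mathbb E\nabla_yF_{j,x}(\zeta+\eta_t)|\lesssim\Delta_{j,t}:=\begin{cases}r/\lambda,&j\ge1,\\ 1/\lambda+\sigma\min\{1,1/(t\lambda)\},&j=0.\end{cases}\tag{14}$$
Only the contribution of $F_{\rm small}$ for $j=0$ needs an argument. At a cost $O(1/\lambda)$, replace the two added points by independent points with law $\nu/\lambda$. Put $\psi(n)=\mathbb EF_{\rm small}(\zeta+\omega_n)=O(\sigma)$ and let $Z\sim\mathrm{Po}(t\lambda)$. What remains is
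$$\mathbb E[\psi(Z+2)-2\psi(Z+1)+\psi(Z)]=(t\lambda)^{-2}\,\mathbb E\big[\psi(Z)\big((Z-t\lambda)^2-Z\big)\big].$$
The left side is $O(\sigma)$ and the right side is $O(\sigma/(t\lambda))$, which proves (14).

### Step 2: a random interpolation

For $\chi:J\to[0,1]$, let $\mathsf P_\chi F(\zeta)$ be the expectation of $F$ after retaining each point $x$ of $\zeta$ independently with probability $\chi(x)$ and adding an independent Poisson process with mean measure $(1-\chi)\nu$. The usual immigration–death interpolation [BB] takes $\chi$ constant. We use a random $\chi$ that can also erase whole columns at every scale.

By (11) we can fix $0<\gamma<b$ with $D>2(1+b+\gamma)$. Put $\pi_k=\min(n_k,1/n_k)^{2\gamma}$, so that $\sum_k\pi_k\lesssim1$ and $\pi_{k+1}\asymp\pi_k$.

Extend the column grids of levels $0,\dots,L$ beyond $J$. Each $x\in J$ then lies in $P^+$ for exactly $3^q$ columns $P$ of each level. Give each column $P$ of level $k$ an independent clock $\tau_P$, uniform on $(0,1/\pi_k)$. For $0\le t\le1$ put
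$$e_P(t)=\min\{1,(2-t/\tau_P)_+\},\qquad\chi_t(x)=(1-t)\prod_{P:\,x\in P^+}e_P(t),\qquad\varphi_t(x)=-\partial_t\chi_t(x)\ge0.$$
Write $\mathbf E$ and $\mathbf P$ for expectation and probability over the clocks. We have $\mathbf P(e_P(t)=0)=\pi_kt/2$ and
$$\varphi_t(x)\le1+\frac2t\sum_{P:\,x\in P^+}\mathbf 1\{t/2<\tau_P<t\}.$$
By independence,
$$\mathbf E\varphi_t(x)\lesssim1,\qquad\mathbf E\varphi_t(x)^2\lesssim1/t.\tag{15}$$

Note that $\chi_0=1$ and $\chi_1=0$. Differentiating $\mathsf P_{\chi_t}F$ with respect to the retention probabilities and the Poisson intensity gives
$$F(\zeta)-\mathbb EF(\eta)=\sum_{j\ge0}\int_0^1\mathcal Ag^{j,t}(\zeta)\,dt,\qquad g^{j,t}(\zeta,x)=\mathbf E\big[\varphi_t(x)\,\mathsf P_{\chi_t}F_{j,x}(\zeta)\big].\tag{16}$$

Fix $j$ and $t>0$. For $x\in Q\in\mathcal Q_k$ define
$$g_Q(\zeta,x)=\mathbf E\big[\varphi_t(x)\,\mathsf P_{\chi_t^Q}F_{j,x}(\zeta)\big],\qquad\chi_t^Q=\chi_t\mathbf 1_{J\setminus Q^+}.$$
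This depends on $\zeta$ only through $\zeta|_{J\setminus Q^+}$.

For any bounded function $H$, the quantity $\mathbf E[\varphi_t(x)H(\chi_t^Q)]$ is the same for all $x\in Q$. To see this, consider the columns $P$ with $x\in P^+$. Those of level at least $k$ do not depend on $x\in Q$. Those of lower level satisfy $P^+\subset Q^+$, so their clocks do not affect $\chi_t^Q$ and can be integrated out. The result does not depend on $x$, since there are $3^q$ of them at each level.

Thus $g_Q$ depends on $x$ only through its cell in $\mathcal C_j$, and Lemma 6 applies.

Because $\chi_t\le1-t$, the configurations defining $\mathsf P_{\chi_t}$ and $\mathsf P_{\chi_t^Q}$ can be coupled to contain a common copy of $\eta_t$, independent of the rest. Their remaining parts differ by at most $\zeta(Q^+)+\nu(Q^+)$ points in expectation. So (14) and (15) give
$$|g^{j,t}-g_Q|(\zeta,x)\lesssim\Delta_{j,t}\big(\zeta(Q^+)+\nu(Q^+)\big).\tag{17}$$

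### Step 3: almost orthogonality

We claim that for $j\ge1$ and $k<L$,
$$\mathcal V_k\lesssim\frac{r^{-D}(r/\lambda)^2}{\pi_kt^2}.\tag{18}$$
The point is that this bound contains no factor for the number of columns.

Let $\mathbf E_P$ integrate out $\tau_P$ only, and put
$$\Lambda_P^x=\frac{\mathbf 1\{e_P(t)=0\}}{\mathbf P(e_P(t)=0)}\,\mathbf E_P\varphi_t(x).$$
The profile $\chi_t^P$ does not depend on $\tau_P$, and it equals $\chi_t$ when $e_P(t)=0$. Therefore
$$\mathbf E[\Lambda_P^xH(\chi_t)]=\mathbf E[\varphi_t(x)H(\chi_t^P)].\tag{19}$$

For each $Q\in\mathcal Q_k$ choose a point $x(Q)\in Q$, and set $W_Q=\Lambda_Q^{x(Q)}-\Lambda_{\hat Q}^{x(Q)}$. Then $\mathbf E_Q\mathbf E_{\hat Q}W_Q=0$. By (15), $\mathbf EW_Q^2\lesssim1/(\pi_kt^2)$.

If $Q'\in\mathcal Q_k$ is not contained in $\hat Q^+$, then $W_{Q'}$ involves neither $\tau_Q$ nor $\tau_{\hat Q}$. Hence $\mathbf E[W_QW_{Q'}]=0$. The Gram matrix of $(W_Q)$ thus has at most $6^q$ nonzero entries in each row, and its norm is $O(1/(\pi_kt^2))$. Consequently,
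$$\sum_{Q\in\mathcal Q_k}\big|\mathbf E[W_QH(\chi_t)]\big|^2\lesssim\frac{\|H\|_\infty^2}{\pi_kt^2}.$$

Fix $\xi$ and a cell $c\in\mathcal C_j$, and take $H(\chi)=\mathsf P_\chi F_{j,x}(\xi)$ with $x\in c$. Then $\|H\|_\infty\lesssim r/\lambda$. By (19), $(g_Q-g_{\hat Q})(\xi,c)=\mathbf E[W_QH(\chi_t)]$ whenever $Q$ meets $c$. Summing over the $r^{-D}$ cells proves (18).

### Step 4: summation

For $j=0$ take $l=0$. By (17) and (3), $\mathcal V_k\lesssim\Delta_{0,t}^2\lambda(1+n_k)$. Since $b>\frac12$, we have $\sum_k\beta_k\sqrt{n_k}\lesssim w^{-b}n_0^{1/2-b}\lesssim\varepsilon$. Lemma 6 therefore gives
$$\int_0^1|\mathbb E\mathcal Ag^{0,t}(\xi)|\,dt\lesssim\varepsilon\lambda\int_0^1\Delta_{0,t}\,dt\lesssim\varepsilon(1+\sigma\log\lambda)\lesssim\varepsilon.$$

For $j\ge1$ we have the trivial bound $|\mathbb E\mathcal Ag^{j,t}(\xi)|\lesssim r$. If $n_l\le2^q$, then $\sum_{k\ge l}\beta_k\pi_k^{-1/2}\lesssim w^{-b}n_l^{-b-\gamma}$. So Lemma 6, (17) and (18) give
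$$|\mathbb E\mathcal Ag^{j,t}(\xi)|\lesssim r\big(\varepsilon+n_l+t^{-1}(r_*/r)^{D/2}n_l^{-b-\gamma}\big).$$
Let $z=\big(t^{-1}(r_*/r)^{D/2}\big)^{1/(1+b+\gamma)}$. If $z\le1$, take the least $l$ with $n_l\ge z$; then $l\le L$, because $n_L\ge1$. If $z>1$, use the trivial bound. In both cases
$$|\mathbb E\mathcal Ag^{j,t}(\xi)|\lesssim r(\varepsilon+\min\{1,z\}).$$
The singularity of $z$ at $t=0$ is integrable. By (16) and the choice of $\gamma$,
$$|\mathbb EF(\xi)-\mathbb EF(\eta)|\lesssim\varepsilon+\Sigma\Big(r_*,\frac D{2(1+b+\gamma)}\Big)\lesssim\varepsilon+r_*.$$
Together with (13) and (6), this proves Theorem 2(i). ∎

## 5. Lower bounds

In this section $\mu$ is Lebesgue measure, and $\|K\|$ is the $L^2$ operator norm of a kernel $K$.

We use the Csáki–Fischer theorem [B2, Theorem 6.1]: if the pairs $(X_i,Y_i)$ are independent, then $\rho((X_i)_i,(Y_i)_i)=\sup_i\rho(X_i,Y_i)$.

Put $\operatorname{cum}(B)=\operatorname{Var}\xi(B)-\nu(B)$. We verify (C2) through
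$$\mathbb E[\xi(B)^2;\xi(B)\ge2]\le2\nu(B)^2+2\operatorname{cum}(B).\tag{20}$$

### 5.1 Poisson processes of pairs

Let $K\ge0$ be symmetric with $\int K(x,y)\,dy\le1$. Superpose a unit-rate Poisson process and the points of an independent Poisson process of pairs $(x,y)$ with intensity $\frac12K(x,y)$. This is the classical Gauss–Poisson process. Its intensity lies in $[1,2]$, and $\operatorname{cum}(B)=\iint_{B^2}K$.

**Lemma 7.** For disjoint sets $B_1,B_2$ we have $\rho(\xi|_{B_1},\xi|_{B_2})\le\|K\mathbf 1_{B_1\times B_2}\|$. If $w\le T$, then $\mathfrak d\gtrsim\lambda^{-1}\iint_{J_T^2}K$.

*Proof.* By Csáki–Fischer, we may discard the pairs lying within $B_1$ or within $B_2$. The remaining points in $B_i$ form a Poisson process with intensity at least 1. It is the image of the clusters (singletons or pairs) that have exactly one point in $B_i$. Its multiple Wiener–Itô integrals $I_n^{(i)}$ are therefore multiple integrals of the same order for the Poisson process of clusters.

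By the Wiener–Itô isometry [LP, Chapters 12 and 18], integrals of different orders are orthogonal, and
$$\big|\mathbb E\,I_n^{(1)}(\phi)I_n^{(2)}(\psi)\big|=n!\,|\langle\phi,K^{\otimes n}\psi\rangle|\le\|K\mathbf 1_{B_1\times B_2}\|^n\,\|I_n^{(1)}(\phi)\|_2\,\|I_n^{(2)}(\psi)\|_2.$$
We may assume that this operator norm is at most 1. The chaos expansion and Cauchy–Schwarz then give the first claim.

For the second, $\xi(J_T)=N_1+2N_2$, where $N_1,N_2$ are independent Poisson variables and $\lambda_2:=\mathbb EN_2=\frac12\iint_{J_T^2}K$. Since $\lambda\ge4$, we can choose $s$ with $\cos s=1-1/\lambda\ge\frac34$. At $s$, the characteristic functions of $\xi(J_T)$ and $\mathrm{Po}(\lambda)$ have moduli $e^{-1-2\lambda_2\cos s/\lambda}$ and $e^{-1}$. Hence $\mathfrak d\ge d_{TV}(\mathcal L(\xi(J_T)),\mathrm{Po}(\lambda))\gtrsim\lambda_2/\lambda$. ∎

Define
$$S_w=[\tfrac12w^{-1/d},w^{-1/d})^d,\qquad H_w=\{x:\tfrac12w^{-1/d}\le|x'|_\infty\le w^{-1/d}\}.$$

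**The first term in Theorem 2(ii).** Let $m^q=w^{a/(a+b)}$ and $p=w^{-ab/(a+b)}$, so that $p=m^{-bq}=(m^q/w)^a$. Take
$$K(x,y)=\frac p{|S_w|(2m)^q}\,\mathbf 1\{x',y'\in S_w,\ |x''-y''|_\infty\le m\}.$$
Then $\|K\|\le p$, and there is no dependence across gaps $u\ge m$. So (C3) holds. Also
$$\operatorname{cum}(B)\le p\,|B\cap H_w|\min\Big\{1,\frac{|B|}{|S_w|(2m)^q}\Big\}\lesssim|B\cap H_w|\,|B|^a,\tag{21}$$
so (C2) holds. Since $m^q\le T$, we have $\iint_{J_T^2}K\gtrsim p\lambda$. Lemma 7 gives $\mathfrak d\gtrsim p$.

**Proof of (b)⇒(a) in Theorem 3.** Suppose that $\sum_k\beta(2^k)=\infty$, so that $\int_1^\infty\beta(u)\,du/u=\infty$. Let $w_i=2^{id}$, write $z=|x''-y''|_\infty$, and take
$$K(x,y)=c\sum_{i\ge1}\frac{\beta(z)}{|S_{w_i}|\,z^q}\,\mathbf 1\{x',y'\in S_{w_i},\ w_i^{1/q}\le z\le U_i\}.$$
Here $c>0$ is small, and $U_i$ is chosen so that $\int K(x,y)\,dy=1$ for $x'\in S_{w_i}$. The sets $S_{w_i}$ are disjoint and $K\le2^dc$. So (C2) holds with a linear $\alpha$.

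Let $B_1,B_2$ be the two sets in (C3), with gap $u$. On $B_1\times B_2$, the kernel $K$ is at most $c\beta(u)z^{-q}$ times the kernel of an orthogonal projection in $x'$. The set $B_2$ is covered by $2q$ coordinate half-spaces disjoint from $B_1$.

For each half-space, apply Young's inequality in the $q-1$ coordinates of $x''$ parallel to its boundary. This reduces $z^{-q}$ to a constant times the kernel $1/(s+s')$ on $(0,\infty)^2$, which is bounded on $L^2$ by Hilbert's inequality. So Lemma 7 gives (C3), if $c$ is small enough in terms of $q$.

Choose an increasing sequence $T_i\ge U_i^q$, and set $w(T)=w_i$ on $[T_i,T_{i+1})$. Then $w\to\infty$, $w\le T$ and $\iint_{J_T^2}K\gtrsim T/w\asymp\lambda$. By Lemma 7, $\liminf_{T\to\infty}\mathfrak d>0$. ∎

### 5.2 Pairs that leave the count Poisson

To obtain $r_*$ we need many pairs but almost no correlation between counts. We therefore use a signed kernel.

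Let $V$ have volume $v\le1$, and let $n_*\ge2$ be an integer. Let $K$ be bounded and symmetric on $V^2$, with
$$\int_VK(x,y)\,dy=0,\qquad K\ge-\frac1{4n_*}.$$
For $n\le n_*$ define
$$h(y_1,\dots,y_n)=\sum_{\mathfrak m}\prod_{\{i,i'\}\in\mathfrak m}K(y_i,y_{i'}),$$
where $\mathfrak m$ runs over all partial matchings of $\{1,\dots,n\}$, including the empty one. For $n>n_*$ put $h=1$.

For $|\zeta|<n_*$ we have the Heilmann–Lieb recursion [HL]
$$h(\zeta+\delta_x)=h(\zeta)+\sum_{y\in\zeta}K(x,y)h(\zeta-\delta_y).$$
By induction it gives
$$h(\zeta+\delta_x)\ge\tfrac12h(\zeta)>0\qquad(|\zeta|<n_*).\tag{22}$$
In particular $h(\zeta)\ge2^{-|\zeta|}$ for all $\zeta$.

Since $K$ has zero marginals, $\int_{V^n}h=v^n$. Let $\xi_V$ have density $h$ with respect to the unit-rate Poisson process on $V$. It has intensity 1. Its second factorial moment density is $1+sK$, where $s=\mathbb P(\mathrm{Po}(v)\le n_*-2)$.

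**Lemma 8.** For every partition $V=B_1\cup B_2$,
$$\rho(\xi_V|_{B_1},\xi_V|_{B_2})\lesssim\|K\|+2^{-n_*}.$$

*Proof.* We may assume $\|K\|\le\frac18$. Let $\Phi,\Psi$ be bounded functions of the two restrictions, with $\mathbb E\Phi^2=\mathbb E\Psi^2=1$. Restricting to the event that $B_2$ is empty gives $\int_{B_1^n}\Phi^2h\le e\,n!$, and likewise for $\Psi$. We have
$$\mathbb E\Phi\Psi=e^{-v}\sum_{n,n'}\frac1{n!\,n'!}\int_{B_1^n\times B_2^{n'}}\Phi(\mathbf x)\Psi(\mathbf y)h(\mathbf x,\mathbf y)\,d\mathbf x\,d\mathbf y.$$
Replacing $h(\mathbf x,\mathbf y)$ by $h(\mathbf x)h(\mathbf y)$ gives a bilinear form of rank one. We bound the error of this replacement.

Suppose first that $n+n'>n_*$. Then $|h(\mathbf x,\mathbf y)-h(\mathbf x)h(\mathbf y)|\le2^{n+n'}h(\mathbf x)h(\mathbf y)$. Also $\int_{B_1^n}|\Phi|h\le\sqrt{e\,n!}$. These terms contribute at most
$$e\sum_{n+n'>n_*}\frac{2^{n+n'}}{\sqrt{n!\,n'!}}\lesssim2^{-n_*}.$$

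Now let $n+n'\le n_*$. The error consists of the matchings with $k\ge1$ edges between $\mathbf x$ and $\mathbf y$. There are $\binom nk\binom{n'}kk!$ choices of these edges. Each contributes $\langle\Phi_k,K^{\otimes k}\Psi_k\rangle$ to the integral, where
$$\Phi_k(\mathbf u)=\int_{B_1^{n-k}}\Phi(\mathbf u,\mathbf z)h(\mathbf z)\,d\mathbf z\qquad(\mathbf u\in B_1^k),$$
and $\Psi_k$ is defined in the same way. By Cauchy–Schwarz and (22), $\|\Phi_k\|_2^2\le2^ke\,n!$. Writing $n=k+i$ and $n'=k+i'$, the total contribution is at most
$$e\sum_{k\ge1}\sum_{i,i'\ge0}(2\|K\|)^k\sqrt{\frac{\binom{k+i}k\binom{k+i'}k}{i!\,i'!}}\le e\sum_{k\ge1}(4\|K\|)^k\Big(\sum_{i\ge0}\frac{2^{i/2}}{\sqrt{i!}}\Big)^2\lesssim\|K\|.$$

So the form $\mathbb E\Phi\Psi$ is within $O(\|K\|+2^{-n_*})$ of a rank-one form in operator norm. Now take $\Phi,\Psi$ centred, with correlation $\varrho$. On $\operatorname{span}(1,\Phi)\times\operatorname{span}(1,\Psi)$ the form has matrix $\operatorname{diag}(1,\varrho)$. Its distance from the matrices of rank at most one is $|\varrho|$, and the lemma follows. ∎

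### 5.3 The second term in Theorem 2(ii)

We use the existence of bipartite Ramanujan multigraphs [MSS, Theorem 1.1]. For all integers $M\ge1$ and $\Delta\ge3$, there is an $M\times M$ matrix $G$ of nonnegative integers, with all row and column sums $\Delta$, such that
$$\big\|G-\tfrac\Delta M\mathbf 1\mathbf 1^{\mathsf T}\big\|\le2\sqrt\Delta.$$

**Construction.** Set
$$n_*=2+\lceil b\log_2w\rceil,\qquad p=\frac1{4n_*},\qquad\Delta=2+\lceil pw^{2b}\rceil\asymp pw^{2b}.$$
Let $r$ be the power of 2 in $(c_1r_*/2,\,c_1r_*]$, where $c_1\le\frac12$ is a small constant chosen below.

Cut $J_T$ dyadically into congruent columns with volume in $(2^{-q},1]$. There are $\asymp T/w$ of them, and their $x''$-side is at most $w^{1/q}$. In each column let $V_-$ and $V_+$ be the lowest and highest corner boxes whose sides are a quarter of those of the column. Both lie in $H_w$, and $|V_\pm|\asymp1$.

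Let $\ell$ be the $x''$-side of $\theta_TV_\pm$. Divide each of $V_\pm$ into congruent tiles whose images in $J$ have $x'$-side $r$ and $x''$-side $\min(r,\ell)$. Let $M$ be the number of tiles in each. Number the tiles in the same way in every column, and write $[x]$ for the number of the tile containing $x$. On $V=V_-\cup V_+$ define
$$K(x,y)=K(y,x)=p\Big(\frac M\Delta G_{[x][y]}-1\Big)\qquad(x\in V_-,\ y\in V_+),$$
and $K=0$ otherwise. This kernel has zero marginals, $K\ge-p$, and $\|K\|\le2p/\sqrt\Delta\le2w^{-b}$.

Let $\xi$ consist of independent copies of $\xi_V$, one in each column, and an independent unit-rate Poisson process everywhere else. It has intensity 1, so $\lambda=2^DT/w$.

**The conditions.** By Lemma 8 and Csáki–Fischer, the maximal correlation between any two disjoint regions is $O(w^{-b})$. It vanishes across gaps $u\ge w^{1/q}$. This gives (C3).

Let $B$ be a box. A column contributes to $\operatorname{cum}(B)$ only if $B$ meets both $V_-$ and $V_+$. In that case $|B|\ge|V_+|$, and the contribution is at most $2p|B\cap V_-||V_+|$. Hence
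$$\operatorname{cum}(B)\le|B\cap H_w|\,|B|,\tag{23}$$
which gives (C2).

**The distance.** We now work in $J$. Let $\mathcal E\subset J^2$ be the symmetric set of pairs that lie in one column and whose tiles are joined by an edge of $G$. Define
$$\phi(x,y)=\Big(r-\inf_{(\tilde x,\tilde y)\in\mathcal E}\big(|x-\tilde x|+|y-\tilde y|\big)\Big)_+,\qquad f(\zeta)=\frac1{|\zeta|}\max_{\mathfrak m}\sum_{\{x,y\}\in\mathfrak m}\phi(x,y).$$
Here $\mathfrak m$ runs over the partial matchings of $\zeta$, and $f$ is zero on the empty configuration. Each point occurs at most once in $\mathfrak m$, so $f$ is 1-Lipschitz for $d_1$.

In each column, $V$ contains exactly two points, forming a pair in $\mathcal E$, with probability at least $e^{-1}p|V_-||V_+|\gtrsim p$. The number of points outside $V$ is independent of this event and has mean at most $\lambda$. By Jensen's inequality,
$$\mathbb Ef(\xi)\gtrsim\lambda\cdot\frac{pr}{2+\lambda}\gtrsim pr.$$

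Next, the set $\{\phi>0\}$ has Lebesgue measure $O(\Delta r^D)$ in $J^2$. There are two cases.

* If $r<\ell$, there are $O(\Delta r^{-D})$ edges in total, and each accounts for measure $O(r^{2D})$.
* If $r\ge\ell$, then $M\asymp r^{-d}$. All columns use the same graph, so $(x',y')$ is confined to a set of measure $O(M\Delta r^{2d})=O(\Delta r^d)$. In addition, $|x''-y''|\lesssim r$.

Bounding the matching by the sum over all pairs gives
$$\mathbb Ef(\eta)\lesssim r\lambda\Delta r^D\lesssim c_1^D\,pr.$$
The implied constants in these two estimates do not depend on $c_1$. For small $c_1$ we conclude that $\mathfrak d\gtrsim pr\gtrsim r_*/\log(2w)$.

Taking whichever of the two examples has the larger lower bound proves the first assertion of Theorem 2(ii).

### 5.4 A single process

Outside $H_w$, each of the two examples is a unit-rate Poisson process, independent of the part inside $H_w$.

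Given $w(T)\to\infty$, choose $T_i\to\infty$ and put $w_i=w(T_i)$. Let the sequence grow so fast that the shells $H_{w_i}$ are disjoint and $T_i/w_{i+1}=o(w_i^{-ab/(a+b)})$. On each $H_{w_i}$ place the example for $(T_i,w_i)$, and elsewhere a unit-rate Poisson process, all independently.

Condition (C3) holds by Csáki–Fischer. The bounds (21) and (23) add over the disjoint shells, so (20) gives (C2).

On $J_{T_i}$, this process can be coupled to agree with the $i$th example outside a set of volume $O(T_i/w_{i+1})$. The same holds for the two approximating Poisson processes. So $\mathfrak d$ changes by $O(T_i/w_{i+1})$, and the lower bound holds for all large $i$. ∎
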